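\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\qed\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Ricci Iteration on Rotationally Symmetric Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ricci iteration starting from any rotationally symmetric metric of positive Ricci curvature on $S^{n}$, $n\geq 3$, suitably scaled, exists for all steps and converges smoothly and exponentially to a round metric. We also construct ancient Ricci iterations on $S^{n}$ which emerge from a cylinder.
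\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the construction of Einstein metrics by repeatedly solving the prescribed Ricci curvature equation. A {\it Ricci iteration} on a closed manifold $M^{n}$ is a sequence of Riemannian metrics satisfying
\be \label{1.1}
\Ric(g_{k+1}) = g_{k}, \quad k \geq 1.
\ee
It was introduced by Rubinstein \cite{R1}, \cite{R2} as an implicit discretization of the normalized Ricci flow, and its fixed points are the metrics with $\Ric(g) = g$. Three problems are basic to the subject.

\medskip

(I) Does the iteration exist, and does it converge to an Einstein metric?

(II) Is every periodic point of the operator $\Ric$ an Einstein metric? This is a question of DeTurck and Nadel, cf.~\cite{N}, \cite{PR}.

(III) Which metrics $g$ are {\it ancient}, in that $\Ric^{k}(g) = \Ric \circ \cdots \circ \Ric(g)$ is a Riemannian metric for all $k$, and how are they related to ancient Ricci flows? This is asked in \cite{R2} and again in \cite{PR}.

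\medskip

For K\"ahler metrics, each step of \eqref{1.1} is solved by the Calabi--Yau theorem. Darvas and Rubinstein \cite{DR} proved Rubinstein's conjecture that the iteration then converges, modulo diffeomorphisms, whenever a K\"ahler--Einstein metric exists. This covers the case $n = 2$.

Much less is known about convergence outside K\"ahler geometry. On certain homogeneous spaces, where \eqref{1.1} is a finite dimensional system, all three problems were treated by Pulemotov and Rubinstein \cite{PR} and by Buttsworth, Pulemotov, Rubinstein and Ziller \cite{BPRZ}. Buttsworth and Hallgren \cite{BH} proved convergence, modulo diffeomorphisms, for initial data in a small $H^{2n+2}$ neighborhood of an Einstein metric satisfying a spectral condition. To our knowledge, no global convergence result is known for an infinite dimensional class of non-K\"ahler metrics.

\medskip

Here we consider the space $\cM$ of smooth metrics on $S^{n}$, $n \geq 3$, which are invariant under the action of $O(n)$ fixing two poles. Let $\cM_{+} \subset \cM$ consist of the metrics of positive Ricci curvature. We solve (I) on $\cM_{+}$ and (II) on $\cM$, and we construct a new kind of example for (III). The three problems remain open for metrics without symmetry, and all uniqueness statements below are made within $\cM$.

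Since $\Ric$ is scale invariant, one cannot expect to prescribe it exactly. In fact, large multiples of a metric $T$ are never Ricci tensors \cite{DK}, \cite{H2}. Following Hamilton \cite{H2} and DeTurck \cite{D}, one prescribes $T$ up to scale and solves
\be \label{1.2}
\Ric(g) = cT
\ee
for both the metric $g$ and the constant $c$.

\begin{theorem}\label{t1}
For any $T \in \cM$, there is at most one solution $(g, c) \in \cM \times \bR$ of \eqref{1.2}, up to rescaling $g$, and necessarily $c > 0$. A solution exists if exactly one principal orbit is a minimal hypersurface of $(S^{n}, T)$, and in particular if $T \in \cM_{+}$.
\end{theorem}

Hamilton \cite{H2} proved existence on $S^{3}$ for $T \in \cM_{+}$ with an additional reflection symmetry, cf.~also \cite{BK}, and Cao and DeTurck \cite{CD} studied the rotationally symmetric problem on $\bR^{n}$. The reduction to an ordinary differential equation used below goes back to these works.

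The main result is the following.

\begin{theorem}\label{t2}
For any $T \in \cM_{+}$, and more generally for any $T \in \cM$ for which \eqref{1.2} is solvable in $\cM$, there is a unique Ricci iteration $\{g_{k}\} \subset \cM$ with $g_{1}$ a multiple of $T$. It converges to a metric $g_{\infty}$ of constant curvature $1/(n-1)$. For every $j \geq 0$ and $\rho \in (1 - \frac{1}{n}, 1)$ there is a constant $C$ such that
\be \label{1.3}
\|g_{k} - g_{\infty}\|_{C^{j}} \leq C\rho^{k}.
\ee
In particular, every periodic point of $\Ric$ in $\cM$ is round.
\end{theorem}

No closeness to the round metric is assumed, and no diffeomorphisms are needed in \eqref{1.3}. The proof rests on a maximum principle, Proposition \ref{p4.1}, which shows that the ratio of the two sectional curvatures moves toward $1$ by a definite amount at each step. It plays the role of the pinching estimates for the Ricci flow in \cite{H1}.

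\begin{theorem}\label{t3}
For every $n \geq 3$ there is a metric $g \in \cM$ of non-constant scalar curvature such that $\Ric^{k}(g)$ is a metric of positive sectional curvature for all $k \geq 0$. These metrics are symmetric about an equator. With base points on it, they converge as $k \to \infty$, in the pointed $C^{2}$ topology, to the cylinder $\bR \times S^{n-1}(\sqrt{n-2})$.
\end{theorem}

Theorems \ref{t2} and \ref{t3} together give a solution of \eqref{1.1}, defined for all integers $k$, which runs from the cylinder to the round sphere. It is a discrete counterpart of Perelman's compact ancient Ricci flow \cite[\S 1.4]{P}, and we borrow from there the idea of taking a limit of solutions with longer and longer initial data. This supports the correspondence between ancient iterations and ancient flows proposed in \cite{PR}. The ancient metrics found in \cite{PR}, \cite{BPRZ} are homogeneous, and we know of no earlier example with non-constant scalar curvature.

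\medskip

The paper is arranged as follows. In Section 2, we encode a metric in $\cM_{+}$ by a single function, its profile. Theorem \ref{t1} is proved in Section 3, and yields a map $\Phi$ on profiles which inverts the Ricci operator. Section 4 contains the pinching and compactness estimates for $\Phi$ and the proof of Theorem \ref{t2}. In Section 5, we prove a properness property of $\Phi$ and deduce Theorem \ref{t3}.

\section{Preliminary Results}

Write $S^{n} = \{(y, a) \in \bR^{n} \times \bR : |y|^{2} + a^{2} = 1\}$, with $O(n)$ acting on $y$, and set $a = \cos\theta$. Let $\sigma$ be the unit round metric on $S^{n-1}$, so that the unit round metric on $S^{n}$ is $g_{+} = d\theta^{2} + \sin^{2}\theta\, \sigma$. By Whitney's theorem on even functions, the smooth invariant functions on $S^{n}$ are exactly the smooth functions of $a \in [-1,1]$. A prime always denotes the derivative of a function on $[-1,1]$, and other derivatives are written as subscripts.

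We recall some standard facts, cf.~\cite{Pe}. Any $g \in \cM$ has the form
$$g = dr^{2} + f(r)^{2}\sigma,$$
where $r$ is the distance to the pole $a = 1$. Near this pole, $f/r$ is a smooth function of $r^{2}$ equal to $1$ at $r = 0$, and similarly at the other pole. The sectional curvatures of the radial and the tangential planes are
$$K = -f_{rr}/f, \qquad L = (1 - f_{r}^{2})/f^{2}.$$
These are smooth functions on $S^{n}$ which agree at the poles, all sectional curvatures lie between them, and
\be \label{2.1}
\Ric(g) = (n-1)K\,dr^{2} + (K + (n-2)L)f^{2}\sigma.
\ee
If $K > 0$, then $f_{r}$ decreases strictly from $1$ to $-1$, and so $L > 0$. Thus $g \in \cM_{+}$ if and only if $K > 0$. In this case $f_{r}$ may be used as a coordinate. We define the {\it profile} of $g \in \cM_{+}$ to be the ratio $p = K/L$, viewed as a function of $f_{r} \in [-1,1]$. It is unchanged by rescaling $g$.

Let
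$$\cP = \{p \in C^{\infty}([-1,1]) : p > 0, \ p(\pm 1) = 1\}.$$
For $p \in \cP$, set
$$L_{p}(a) = \exp\Big(-2\int_{0}^{a}\Big(1 - \frac{1}{p(s)}\Big)\frac{s\,ds}{1 - s^{2}}\Big),$$
which is smooth on $[-1,1]$, and define
\be \label{2.2}
g(p) = \frac{1}{L_{p}}\Big(\frac{d\theta^{2}}{p^{2}} + \sin^{2}\theta\,\sigma\Big), \qquad
h(p) = \frac{n-1}{p}\,d\theta^{2} + (p + n - 2)\sin^{2}\theta\,\sigma.
\ee
Each of these has the form $Ag_{+} + B\,da^{2}/(1 - a^{2})$, with $A$, $B$ smooth and $B(\pm 1) = 0$. Hence both are smooth metrics on $S^{n}$. Note that $h(1) = (n-1)g_{+}$.

Call a diffeomorphism of $S^{n}$ {\it radial} if it is equivariant, fixes both poles and preserves each meridian.

\begin{lemma}\label{l2.1}
For $p \in \cP$, the metric $g(p)$ lies in $\cM_{+}$, has profile $p$, and satisfies
\be \label{2.3}
\Ric(g(p)) = h(p).
\ee
Conversely, if $g \in \cM_{+}$ has profile $p$, then $p \in \cP$ and $g$ is a constant multiple of $F^{*}g(p)$, where $F$ is the radial diffeomorphism with $a \circ F = f_{r}$. In particular $\Ric(g) = F^{*}h(p)$.
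\end{lemma}

\pf For $g(p)$ one has $f = L_{p}^{-1/2}\sin\theta$, $\theta_{r} = pL_{p}^{1/2}$ and
\be \label{2.4}
(\log L_{p})_{\theta} = 2(1 - 1/p)\cot\theta.
\ee
It follows that $f_{r} = \cos\theta$, and hence $L = L_{p}$ and $K = pL_{p}$. Substituting in \eqref{2.1} gives \eqref{2.3}.

Conversely, given $g \in \cM_{+}$, define $\theta(r)$ by $\cos\theta = f_{r}$. Then $\sin\theta = L^{1/2}f$ and $\theta_{r} = pL^{1/2} > 0$. The map $F(r, \omega) = (L^{1/2}f\omega, f_{r})$, $\omega \in S^{n-1}$, is thus smooth and nonsingular, including at the poles, and is a radial diffeomorphism. It follows that $p \in \cP$ and $g = L^{-1}(p^{-2}d\theta^{2} + \sin^{2}\theta\,\sigma)$. Finally $(\log f)_{\theta} = p^{-1}\cot\theta$, so that $L = f^{-2}\sin^{2}\theta$ satisfies \eqref{2.4} and is a constant multiple of $L_{p}$.
\epf

Next we compute the profile of the Ricci tensor. Set
\be \label{2.5}
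q(s) = \frac{s(s + n - 2)}{n-1}, \qquad \text{so that} \qquad q(s) - 1 = (s - 1)\,\frac{s + n - 1}{n-1}.
\ee
The function $q$ is increasing on $(0, \infty)$, with $q(s) < s$ for $s < 1$ and $q(s) > s$ for $s > 1$. Given $p \in \cP$, we abbreviate $q(p(a))$ to $q$ and define
\be \label{2.6}
b = \sqrt{q}\,\Big(a - \frac{(1 - a^{2})\,p'}{2(p + n - 2)}\Big).
\ee
Thus $b(\pm 1) = \pm 1$, and \eqref{2.6} may be rewritten as
\be \label{2.7}
(1 - a^{2})\,p' = 2(p + n - 2)\Big(a - \frac{b}{\sqrt{q}}\Big) \equiv G(a, b, p).
\ee

\begin{lemma}\label{l2.2}
Write $h(p) = dt^{2} + \psi^{2}\sigma$. Then $\psi_{t} = b$. One has $h(p) \in \cM_{+}$ if and only if $b' > 0$ on $[-1,1]$, and in that case the profile $\hat p$ of $h(p)$ is determined by
\be \label{2.8}
\sqrt{q}\,(1 - a^{2})\,b' = \hat p(b)\,(1 - b^{2}).
\ee
\end{lemma}

\pf By \eqref{2.2}, $\psi = \sqrt{p + n - 2}\,\sin\theta$ and $\theta_{t} = \sqrt{p/(n-1)}$. Differentiating gives $\psi_{t} = b$. The radial curvature of $h(p)$ is then
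$$\hat K = \frac{b'\,\theta_{t}\sin\theta}{\psi} = \frac{\sqrt{q}\;b'}{p + n - 2}.$$
This proves the second statement, and \eqref{2.8} is the identity $\hat K\psi^{2} = \hat p(\psi_{t})(1 - \psi_{t}^{2})$.
\epf

\section{Inversion of the Ricci Operator}

\noindent
{\bf Proof of Theorem \ref{t1}.}

Write $T = dt^{2} + \psi^{2}\sigma$, $t \in [0, \ell]$. If $g \in \cM$ solves \eqref{1.2} with $c \leq 0$, then $K \leq 0$ and so $f_{r} \geq 1$ everywhere, which is impossible. Hence $c > 0$ and $g \in \cM_{+}$. By Lemma \ref{l2.1}, solutions up to scale correspond to pairs $(F, p)$, with $F$ radial and $p \in \cP$, such that $F^{*}h(p) = cT$. Writing $a(t) = \cos\theta(t)$ for $a \circ F$, this equation reads
$$(n-1)\theta_{t}^{2} = cp, \qquad (p + n - 2)(1 - a^{2}) = c\psi^{2}.$$
Eliminating $p$ gives
\be \label{3.1}
a_{t} = -\sqrt{\frac{cQ}{n-1}}, \qquad Q \equiv c\psi^{2} - (n-2)(1 - a^{2}),
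\ee
where $Q = p(1 - a^{2}) > 0$ on $(0, \ell)$.

\medskip

(I). {\it Behavior at the poles.} The function $w = (1 - a^{2})/\psi^{2} = c/(p + n - 2)$ must tend to $w_{0} = c/(n-1)$ as $t \to 0$. For small $t$, \eqref{3.1} is equivalent to
$$t\,w_{t} = \frac{2t}{\psi}\Big(\sqrt{1 - w\psi^{2}}\,\sqrt{\frac{c(c - (n-2)w)}{n-1}} - w\psi_{t}\Big) \equiv V(t^{2}, w, c).$$
The function $V$ extends smoothly to a neighborhood of $(0, w_{0}, c)$, and at this point $V = 0$ and $V_{w} = -n$. With $x = t^{2}$ and time variable $\log t$, one obtains the planar system $\dot x = 2x$, $\dot w = V$, which has a saddle at $(0, w_{0})$ with eigenvalues $2$ and $-n$. The stable manifold lies in $\{x = 0\}$. The unstable manifold is therefore a smooth graph over the $x$-axis, and it depends continuously on $c$.

Thus for each $c > 0$ there is exactly one solution $a_{c}$ of \eqref{3.1} near $t = 0$ with $a_{c}(0) = 1$ and $w \to w_{0}$. For this solution $w$ is a smooth function of $t^{2}$. We call it {\it regular} at $0$. Regularity at $\ell$ is defined in the same way, after replacing $(t, a)$ by $(\ell - t, -a)$.

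Conversely, suppose $a$ solves \eqref{3.1}, is regular at both ends, and has $Q > 0$ on $(0, \ell)$. Then $F(t, \omega) = (w^{1/2}\psi\,\omega, a)$ is a radial diffeomorphism, $p = c/w - (n-2)$ defines an element of $\cP$, and $F^{*}h(p) = cT$. So $g = F^{*}g(p)$ solves \eqref{1.2}.

\medskip

(II). {\it Uniqueness.} For fixed $c$ this follows from (I), since \eqref{3.1} is a smooth equation where $Q > 0$. Suppose $a_{1}$, $a_{2}$ arise from solutions with $c_{1} < c_{2}$. Since $1 - a_{i}^{2} \sim c_{i}t^{2}/(n-1)$, the difference $a_{1} - a_{2}$ is positive for small $t$. By \eqref{3.1}, it has positive derivative at any of its zeros in $(0, \ell)$. Hence $a_{1} > a_{2}$ on $(0, \ell)$. The same argument from the other pole gives $-a_{1} > -a_{2}$, a contradiction.

\medskip

(III). {\it Existence.} The hypothesis says that $\psi$ has a single critical point $t_{*}$, so that $\psi_{t} > 0$ on $[0, t_{*})$ and $\psi_{t} < 0$ on $(t_{*}, \ell]$. This holds for $T \in \cM_{+}$, since $\psi$ is then strictly concave.

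Continue $a_{c}$ as long as $Q > 0$, for the moment allowing values below $-1$. Locally uniformly in $c$, one has $|a_{t}| \leq C(1 + |a|)$, so there is no blow-up. At a first zero of $Q$ in $(0, t_{*})$ one would have $a_{t} = 0$ and so $Q_{t} = 2c\psi\psi_{t} > 0$, which is impossible. Hence $a_{c}$ extends to $[0, t_{*}]$, with $Q > 0$ on $(0, t_{*})$. By continuous dependence on $[0, t_{*})$ and the bound on $a_{t}$, the value $A(c) = a_{c}(t_{*})$ is continuous in $c$.

As long as $a \geq -1$ one has $|a_{t}| \leq c\psi/\sqrt{n-1}$, so $A(c) \to 1$ as $c \to 0$. Since $Q \geq c\psi^{2} - (n-2)$, one has $A(c) \to -\infty$ as $c \to \infty$. The function $B(c)$ defined in the same way from the other pole has the same properties. Hence $A(c) + B(c) = 0$ for some $c > 0$. For this $c$, the two solutions join to a $C^{1}$ solution $a$ of \eqref{3.1} which decreases from $1$ to $-1$, is regular at both ends, and has $Q > 0$ on $(0, \ell) \setminus \{t_{*}\}$.

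It remains to exclude $Q(t_{*}) = 0$. Suppose this holds. Exchanging the poles if necessary, we may assume $a(t_{*}) \geq 0$. If $a(t_{*}) > 0$, then both $\psi^{2}$ and $a^{2}$ decrease strictly just beyond $t_{*}$, so that $Q < 0$ there, a contradiction. If $a(t_{*}) = 0$, then $c\psi^{2} \leq c\psi(t_{*})^{2} = n - 2$. Hence $Q \leq (n-2)a^{2}$ and $|a_{t}| \leq C|a|$, which forces $a \equiv 0$, again a contradiction. Thus $Q > 0$ on $(0, \ell)$, and (I) gives a solution of \eqref{1.2}.
\epf

\begin{remark}
Some hypothesis on $T$ is needed. Suppose $\psi(\ell - t) = \psi(t)$ and let $\psi_{0} = \psi(\ell/2)$. By uniqueness, any solution has $a(\ell/2) = 0$, so that $c\psi_{0}^{2} > n - 2$ and $Q > c(\psi^{2} - \psi_{0}^{2})$. Integrating \eqref{3.1} over $[0, \ell/2]$ gives
$$(n-2)\int_{0}^{\ell/2}\sqrt{(\psi^{2} - \psi_{0}^{2})_{+}}\;dt \leq \sqrt{n-1}\;\psi_{0}^{2}.$$
This fails for a dumbbell with a sufficiently thin neck.
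\end{remark}

Applying Theorem \ref{t1} to $T = g(\hat p)$ and using Lemma \ref{l2.1} gives the following.

\begin{corollary}\label{c3.2}
For each $\hat p \in \cP$ there is a unique $p \in \cP$ such that $h(p)$ lies in $\cM_{+}$ and has profile $\hat p$.
\end{corollary}

We write $p = \Phi(\hat p)$. The pair $(\hat p, p)$ then satisfies \eqref{2.7} and \eqref{2.8}, with $b$ an increasing diffeomorphism of $[-1,1]$. By uniqueness, $\Phi$ maps even functions to even functions.

\section{Convergence of the Iteration}

We begin with the pinching estimate. Note that $\min p \leq 1 \leq \max p$ for every $p \in \cP$.

\begin{proposition}\label{p4.1}
If $p = \Phi(\hat p)$, then
\be \label{4.1}
\min \hat p \leq q(\min p), \qquad \max \hat p \geq q(\max p).
\ee
\end{proposition}

\pf At a critical point $a \in (-1,1)$ of $p$, \eqref{2.6} gives
$$b = \sqrt{q}\,a, \qquad b' = \sqrt{q}\,\Big(1 - \frac{(1 - a^{2})\,p''}{2(p + n - 2)}\Big).$$
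Since $|b| < 1$, one has $1 - qa^{2} > 0$, and \eqref{2.8} becomes
\be \label{4.2}
\hat p(b) = q \cdot \frac{1 - a^{2}}{1 - qa^{2}} \cdot \Big(1 - \frac{(1 - a^{2})\,p''}{2(p + n - 2)}\Big).
\ee
If $\min p = 1$, the first inequality in \eqref{4.1} is trivial. Otherwise the minimum is attained in $(-1,1)$, at a point where $q < 1$ and $p'' \geq 0$. The last two factors in \eqref{4.2} then lie in $(0,1]$, so that $\hat p(b) \leq q$.

Similarly, if $\max p > 1$, then $q > 1$ and $p'' \leq 0$ at a maximum point. Both factors are then at least $1$, so that $\hat p(b) \geq q$.
\epf

\begin{corollary}\label{c4.2}
Let $p_{1} \in \cP$ and $p_{k+1} = \Phi(p_{k})$. Then $m_{k} = \min p_{k}$ is non-decreasing, $M_{k} = \max p_{k}$ is non-increasing, and
\be \label{4.3}
\|p_{k} - 1\|_{C^{0}} \leq C(1 - \tfrac{1}{n})^{k}.
\ee
\end{corollary}

\pf By \eqref{4.1}, $m_{k} \leq q(m_{k+1}) \leq m_{k+1}$ and $M_{k} \geq q(M_{k+1}) \geq M_{k+1}$. Using \eqref{2.5}, one also has
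$$M_{k+1} - 1 \leq \frac{n-1}{n}(M_{k} - 1), \qquad 1 - m_{k+1} \leq \frac{n-1}{n - 1 + m_{k+1}}(1 - m_{k}).$$
Since $m_{k+1} \geq m_{1} > 0$, the second inequality shows that $1 - m_{k}$ decays geometrically. The product $\prod_{k} n/(n - 1 + m_{k})$ therefore converges, and the same inequality then gives the rate in \eqref{4.3}.
\epf

A bound on $p$ alone does not control the metric, since $L_{p}$ may still become very large or very small near the poles. The next result shows that one step of $\Phi$ rules this out, and that each further step gains a derivative.

\begin{proposition}\label{p4.3}
Let $p_{1} \in \cP$ satisfy $0 < m \leq p_{1} \leq M$, and let $p_{k+1} = \Phi(p_{k})$. Then for each $j \geq 1$,
\be \label{4.4}
\|p_{k}\|_{C^{j}} \leq C(n, m, M, j) \quad \text{for all } k \geq j + 2.
\ee
Moreover, for $k \geq 3$ the function $b$ associated to $p_{k}$ satisfies $b' \geq 1/C(n, m, M)$.
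\end{proposition}

\pf By Corollary \ref{c4.2}, all $p_{k}$ take values in $[m, M]$. Let $(\hat p, p) = (p_{k-1}, p_{k})$ with $k \geq 2$. All bounds below depend only on $n$, $m$, $M$ and the order of differentiation.

\medskip

(I). There is a $\gamma \in (0,1]$ such that
\be \label{4.5}
|p - 1| + |b - a| \leq C(1 - a^{2})^{\gamma}.
\ee

To see this, put $a = \tanh x$ and $b = \tanh z$. Then \eqref{2.7} and \eqref{2.8} become
$$p_{x} = G(a, b, p), \qquad z_{x} = \hat p(b)/\sqrt{q},$$
so that $\gamma \leq z_{x} \leq \gamma^{-1}$ for some $\gamma \in (0,1]$. Let $x_{0}$ be the zero of $z$. If $x_{0} > 1$, then on $[1, x_{0}]$ one has $b \leq 0$ and $a > \frac{1}{2}$, so that $p_{x} \geq 1$. Hence $x_{0} \leq 1 + M$, and by symmetry $|x_{0}| \leq 1 + M$.

It follows that $1 - b \leq Ce^{-2\gamma x}$ for $x \geq 0$. On this half-line one then has
$$p_{x} = \kappa\,(p - 1) + e, \qquad |e| \leq Ce^{-2\gamma x},$$
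where $\kappa = 2(p + n - 2)(1 - q^{-1/2})/(p - 1)$ is a continuous positive function of $p$. Since $p \to 1$ as $x \to \infty$, integrating from infinity gives
$$|p(x) - 1| \leq \int_{x}^{\infty}|e| \leq Ce^{-2\gamma x}.$$
This proves \eqref{4.5} for $a \geq 0$, and the case $a \leq 0$ is symmetric.

\medskip

(II). If $k \geq 3$, then $R = (1 - b^{2})/(1 - a^{2})$ and $b'$ are bounded above and bounded away from $0$.

By \eqref{2.8},
\be \label{4.6}
b' = \frac{\hat p(b)\,R}{\sqrt{q}}, \qquad (\log R)' = \frac{2}{1 - a^{2}}\Big(a - \frac{b\,\hat p(b)}{\sqrt{q}}\Big).
\ee
Since $k \geq 3$, (I) also applies to $\hat p$, so that $|\hat p(b) - 1| \leq C(1 - b^{2})^{\gamma} \leq C(1 - a^{2})^{\gamma^{2}}$. Hence $|(\log R)'| \leq C(1 - a^{2})^{\gamma^{2} - 1}$, which is integrable. At the zero of $b$, $R = \cosh^{2}x_{0} \in [1, C]$. This bounds $\log R$, and hence also $\log b'$.

\medskip

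(III). If $b$ is bounded in $C^{j}$, then so is $p$.

Let $1 \leq i \leq j$ and suppose inductively that $p$ is bounded in $C^{i-1}$. Differentiating \eqref{2.7} $i$ times gives
\be \label{4.7}
(1 - a^{2})\,p^{(i+1)} = (2ia + G_{p})\,p^{(i)} + E_{i},
\ee
where $E_{i}$ involves at most $i$ derivatives of $b$ and $i - 1$ derivatives of $p$, and so is bounded. One computes $G_{p}(1,1,1) = n$ and $G_{p}(-1,-1,1) = -n$. By \eqref{4.5}, there is then a uniform $\delta > 0$ such that $|2ia + G_{p}| \geq 1$ for $|a| \geq 1 - \delta$.

Consider a point where $|p^{(i)}|$ is maximal. If $|a| \leq 1 - \delta$ there, then $p^{(i)}$ is bounded by differentiating $p' = G/(1 - a^{2})$ a total of $i - 1$ times. Otherwise we use \eqref{4.7}. Its left side vanishes, since the point is an endpoint or a critical point of $p^{(i)}$, and so $|p^{(i)}| \leq |E_{i}|$.

\medskip

(IV). By (II) and (III), \eqref{4.4} holds for $j = 1$. Suppose it holds for some $j \geq 1$, and let $k \geq j + 3$, so that $\hat p$ is bounded in $C^{j}$. Assume that $b$ and $p$ are bounded in $C^{i}$ for some $1 \leq i \leq j$; this is true for $i = 1$. The function $a - b\hat p(b)/\sqrt{q}$ is then bounded in $C^{i}$ and vanishes at $a = \pm 1$, so its quotient by $1 - a^{2}$ is bounded in $C^{i-1}$. By \eqref{4.6}, first $R$ and then $b'$ is bounded in $C^{i}$. By (III), $p$ is bounded in $C^{i+1}$. Induction on $i$ gives \eqref{4.4} for $j + 1$.
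\epf

\noindent
{\bf Proof of Theorem \ref{t2}.}

Put $T_{1} = T$ and solve $\Ric(T_{k+1}) = c_{k}T_{k}$ successively. The first step is possible by hypothesis. Each $T_{k+1}$ lies in $\cM_{+}$, so all later steps are possible by Theorem \ref{t1}. The metrics $g_{k} = c_{k}T_{k}$ satisfy \eqref{1.1}. The uniqueness part of Theorem \ref{t1} shows that there is no other iteration in $\cM$ starting at a multiple of $T$.

For $k \geq 2$, let $p_{k}$ and $F_{k}$ be the profile and the radial diffeomorphism associated to $g_{k}$ by Lemma \ref{l2.1}. Then
\be \label{4.8}
g_{k} = \Ric(g_{k+1}) = F_{k+1}^{*}h(p_{k+1}),
\ee
and so $p_{k+1} = \Phi(p_{k})$. Fix $\rho \in (1 - \frac{1}{n}, 1)$. We apply the interpolation inequality $\|u\|_{C^{j}} \leq C\|u\|_{C^{0}}^{1 - j/N}\|u\|_{C^{N}}^{j/N}$, with $N$ large, to $u = p_{k} - 1$. By \eqref{4.3} and \eqref{4.4}, $p_{k} - 1 = O(\rho^{k})$ in every $C^{j}$. Hence
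\be \label{4.9}
h(p_{k}) - (n-1)g_{+} = O(\rho^{k}) \quad \text{in every } C^{j}.
\ee

It remains to control the maps $F_{k}$. By \eqref{4.8} and Lemma \ref{l2.2},
$$F_{k} = \Psi_{k} \circ F_{k+1}, \qquad \Psi_{k}(y, a) = (R(a)^{1/2}y,\ b(a)),$$
where $b$ and $R$ are associated to $p_{k+1}$. By \eqref{2.6}, $b - a = O(\rho^{k})$ in every $C^{j}$. Since $b - a$ vanishes at $\pm 1$, the same holds for $R - 1$. View all maps as taking values in $\bR^{n+1}$. Then $\Psi_{k} - \mathrm{id}$, and hence $\Psi_{k}^{-1} - \mathrm{id}$, is $O(\rho^{k})$ in every $C^{j}$.

Now $F_{k+1} - F_{k} = (\Psi_{k}^{-1} - \mathrm{id}) \circ F_{k}$. If $\{F_{k}\}$ is bounded in $C^{j-1}$, the chain rule gives
$$\|F_{k+1} - F_{k}\|_{C^{j}} \leq C\rho^{k}(1 + \|F_{k}\|_{C^{j}}).$$
By induction on $j$, $\{F_{k}\}$ is bounded in every $C^{j}$ and converges there, at rate $\rho^{k}$, to a smooth map $F_{\infty}$. The Jacobian of $\Psi_{k}^{-1}$ is positive and equal to $1 + O(\rho^{k})$, so the Jacobians of $F_{k}$ stay bounded away from $0$. Thus $F_{\infty}$ is a local diffeomorphism of $S^{n}$, and hence a diffeomorphism. Together with \eqref{4.8} and \eqref{4.9}, this proves \eqref{1.3}, with $g_{\infty} = (n-1)F_{\infty}^{*}g_{+}$.

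Finally, a periodic point of $\Ric$ in $\cM$ gives a periodic Ricci iteration in $\cM$. Since this converges, it is constant and equal to $g_{\infty}$.
\epf

\section{Properness of $\Phi$ and Ancient Iterations}

Let $\cP_{e} \subset \cP$ be the set of even profiles with $p \leq 1$. By Corollaries \ref{c3.2} and \ref{c4.2}, $\Phi(\cP_{e}) \subset \cP_{e}$. To construct an ancient iteration, one needs estimates backward in $k$, that is, control of $\hat p$ in terms of $\Phi(\hat p)$. We obtain these when $\hat p$ is itself in the image of $\Phi$. Note that if $p \in \Phi(\cP_{e})$, then $b$ is odd and increasing.

\begin{lemma}\label{l5.1}
There is a constant $C = C(n)$ such that every $p \in \Phi(\cP_{e})$ satisfies
\be \label{5.1}
(1 - a^{2})\,p(a) \leq p(0) + (n-2)a^{2}, \qquad p(0)^{3} \leq C\min p.
\ee
\end{lemma}

\pf Since $\psi_{t} = b$, the function $\psi^{2} = (p + n - 2)(1 - a^{2})$ is maximal at $a = 0$. This is the first inequality.

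For the second, we may assume $m = \min p < 1$. Let $a_{0} \in [0,1)$ be a minimum point. By \eqref{2.6}, $b(a_{0}) = \sqrt{q(m)}\,a_{0} \leq \sqrt{m}$, so that $0 \leq b \leq \sqrt{m}$ on $[0, a_{0}]$. By \eqref{2.7}, $p' > 0$ at any point of $[\frac{1}{2}, a_{0}]$ where $q > 4m$. Since $q \leq m$ at $a_{0}$, there is no such point. Also $q \geq p/2$, so $p \leq 8m$ at $a_{1} = \min(a_{0}, \frac{1}{2})$. On $[0, a_{1}]$, \eqref{2.7} gives $(p^{3/2})' \geq -C\sqrt{m}$. Hence
$$p(0)^{3/2} \leq (8m)^{3/2} + C\sqrt{m} \leq C\sqrt{m},$$
which proves the result.
\epf

\begin{lemma}\label{l5.2}
Suppose $\hat p_{i} \in \cP_{e}$ satisfy $(1 - a^{2})\,\hat p_{i}(a) \leq \eta_{i} + (n-2)a^{2}$, with $\eta_{i} \to 0$. Then $\min \Phi(\hat p_{i}) \to 0$.
\end{lemma}

\pf If not, then $p_{i} = \Phi(\hat p_{i}) \geq \delta > 0$ along a subsequence. On $[0, \frac{3}{4}]$, \eqref{2.8} gives $0 < b_{i}' \leq C(\eta_{i} + b_{i}^{2})$. Since $b_{i}(0) = 0$ and $0 \leq b_{i} \leq 1$, Gronwall's inequality shows that $b_{i} \to 0$ uniformly on this interval. By \eqref{2.7},
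$$\big(\log[(p_{i} + n - 2)(1 - a^{2})]\big)' = -\frac{2b_{i}}{\sqrt{q(p_{i})}\,(1 - a^{2})} \to 0$$
uniformly on $[0, \frac{3}{4}]$. The ratio of the values of $(p_{i} + n - 2)(1 - a^{2})$ at $\frac{3}{4}$ and at $0$ thus tends to $1$. However, since $0 < p_{i} \leq 1$, this ratio is at most $\frac{7}{16} \cdot \frac{n-1}{n-2} \leq \frac{7}{8}$, a contradiction.
\epf

The two lemmas show that if $\hat p_{i} \in \Phi(\cP_{e})$ and $\min \hat p_{i} \to 0$, then $\min \Phi(\hat p_{i}) \to 0$. This is the required properness.

\begin{proposition}\label{p5.3}
For every $\delta > 0$ there is a $\delta' > 0$ such that if $\hat p \in \Phi(\cP_{e})$ and $\min \Phi(\hat p) \geq \delta$, then $\min \hat p \geq \delta'$. \qed
\end{proposition}

\noindent
{\bf Proof of Theorem \ref{t3}.}

For $\eta \in (0,1)$, let
$$p_{0}^{\eta} = \eta + (1 - \eta)a^{2} \in \cP_{e}, \qquad p_{k}^{\eta} = \Phi^{k}(p_{0}^{\eta}), \qquad m_{k}^{\eta} = \min p_{k}^{\eta}.$$
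By Lemma \ref{l5.2}, $m_{1}^{\eta} \to 0$ as $\eta \to 0$. By Proposition \ref{p5.3}, the same holds for $m_{k}^{\eta}$, for each fixed $k$. On the other hand, for fixed $\eta$, $m_{k}^{\eta}$ increases to $1$ by Corollary \ref{c4.2}. For small $\eta$ there is thus a last index $N = N(\eta)$ with $m_{N}^{\eta} \leq \frac{1}{2}$, and $N(\eta) \to \infty$ as $\eta \to 0$.

Since $m_{N+1}^{\eta} > \frac{1}{2}$, repeated use of Proposition \ref{p5.3} gives constants $\delta_{k} > 0$, independent of $\eta$, such that
$$\delta_{k} \leq p_{N-k}^{\eta} \leq 1, \qquad 0 \leq k \leq N - 1.$$
Fix $k$ and $j$, and apply Proposition \ref{p4.3} to the sequence starting at $p_{N-k-j-1}^{\eta}$. This shows that $p_{N-k}^{\eta}$ is bounded in $C^{j}$ as $\eta \to 0$. By a diagonal argument, there is a sequence $\eta \to 0$ along which
$$p_{N-k}^{\eta} \to p_{-k} \in \cP_{e} \quad \text{in } C^{\infty},$$
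for every $k \geq 0$. Clearly $\min p_{0} \leq \frac{1}{2}$.

By \eqref{2.6}, the associated functions $b$ also converge smoothly. Their limits satisfy $b' > 0$, by Proposition \ref{p4.3}, and \eqref{2.8} passes to the limit. By Lemma \ref{l2.2}, $h(p_{-k})$ lies in $\cM_{+}$ and has profile $p_{-k-1}$, so that $p_{-k} = \Phi(p_{-k-1})$.

Set $g = g(p_{0})$. By Lemma \ref{l2.1} and induction, $\Ric^{k}(g)$ lies in $\cM_{+}$ and has profile $p_{-k}$, for all $k \geq 0$. In particular it has positive sectional curvature. Since $g$ is invariant under $a \to -a$, so is $\Ric^{k}(g)$. The scalar curvature $S = (n-1)(2K + (n-2)L)$ of $g$ satisfies
$$(n-1)(f^{n}L)_{r} = Sf^{n-1}f_{r}.$$
If $S$ were constant, this would give $K = L = S/n(n-1)$, contradicting $\min p_{0} \leq \frac{1}{2}$.

Finally, \eqref{4.1} gives $\min p_{-k-1} \leq q(\min p_{-k})$, so that $\min p_{-k} \to 0$ as $k \to \infty$. By Lemma \ref{l5.1}, $p_{-k}(0) \to 0$. For $k \geq 1$, the metric $\Ric^{k}(g)$ is isometric to $h(p_{-k+1}) = dt^{2} + \psi^{2}\sigma$, where we now measure $t$ from the equator. By \eqref{2.2} and \eqref{5.1},
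$$\psi(0)^{2} = n - 2 + p_{-k+1}(0), \qquad \psi_{t}(0) = 0,$$
$$0 \leq -\psi\psi_{tt} = p_{-k}(\psi_{t})(1 - \psi_{t}^{2}) \leq p_{-k}(0) + (n-2)\psi_{t}^{2}.$$
It follows from Gronwall's inequality that the distance from the equator to the poles tends to infinity, and that $\psi \to \sqrt{n-2}$ in $C^{2}$ on bounded intervals.
\epf

\begin{remark}
The restriction to $p \leq 1$ in this section is forced: every ancient metric in $\cM$ satisfies $K \leq L$. To see this, let $p \in \Phi(\cP)$. By \eqref{2.7}, $p' > 0$ at any point of $[\frac{1}{2}, 1)$ where $q > 4$. Since $p(1) = 1$, it follows that $q \leq 4$ on $[\frac{1}{2}, 1]$, and similarly on $[-1, -\frac{1}{2}]$. On the remaining interval, $|p'| \leq C(n)p$ wherever $p \geq 1$. Hence $\max p$ is bounded by a constant depending only on $n$. If an ancient metric had $\max K/L > 1$, then by \eqref{4.1} the profiles of $\Ric^{k}(g)$, which all lie in $\Phi(\cP)$, would be unbounded.

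We do not know whether every non-round ancient metric in $\cM$ is symmetric about an equator.
\end{remark}

\end{document}
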